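\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newfont{\cyr}{wncyr10 scaled 1100}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}\newcommand{\cL}{\mathcal L}
\newcommand{\sG}{\mathscr G}\newcommand{\sT}{\mathsf T}
\newcommand{\fa}{\mathfrak a}\newcommand{\fq}{\mathfrak q}
\newcommand{\p}{\mathfrak p}\newcommand{\fP}{\mathfrak P}
\newcommand{\Sha}{\mbox{\cyr X}}
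\newcommand{\cyc}{\varepsilon_{\mathrm{cyc}}}
\newcommand{\ralg}{r_{\mathrm{alg},\fP}}\newcommand{\ran}{r_{\mathrm{an}}}
\DeclareMathOperator{\AJ}{AJ}\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Ranks in Hida families without big Heegner points]{Shafarevich--Tate
groups and analytic ranks in Hida families, without big Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Vigni's theorems on the ranks and Shafarevich--Tate
groups of the forms of weight $2$ modulo $2(p-1)$ in the Hida family through a
weight $2$ newform of rank at most $1$. Heegner cycles are compared with Heegner
points by evaluating polynomials modulo a power of $p$, and Selmer groups are
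compared directly. We need one local hypothesis that is absent from the original
statements. For an elliptic curve it is conjectured to exclude only finitely many
primes, and this is known if the curve has a rational point of order $2$. The
original argument also needs restrictions on $p$, and ours covers all but
finitely many of the primes to which it applies.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with how much of the arithmetic of a weight $2$
newform is inherited by the other members of its Hida family. Let $f$ be a
newform of weight $2$, square-free level $N$ and trivial character, with abelian
variety $A_f$. Let $p\nmid N$ be a prime, let $\fP$ be a prime of $\bar\Q$ above
$p$ with $a_p(f)\notin\fP$, and let $\p$ be the prime of the Hecke field of $f$
below $\fP$. We then call $p$ \emph{good ordinary}.

Write $\sG_p$ for the set of newforms of level $N$, trivial character and weight
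$k>2$, with $k\equiv2\pmod{2(p-1)}$, whose $p$-stabilizations lie in the Hida
family through $f$. These are the specializations treated in
\cite[Sections 5--7]{Vig}. All that we use about a form $g\in\sG_p$ is the
congruence
\begin{equation}\label{cong-eq}
a_\ell(g)\equiv a_\ell(f)\pmod\fP\qquad\text{for every prime $\ell$.}
\end{equation}
Let $\ralg(g)$ be the rank of the image of the $\fP$-adic Abel--Jacobi map of $g$
over $\Q$, and let $\Sha_\fP(g/\Q)$ be its Shafarevich--Tate group
(\S\ref{sha-def-subsec}). Denoting by $\Q_{p^2}$ the unramified quadratic
extension of $\Q_p$, consider the condition
\begin{equation}\label{LT}
A_f(\Q_{p^2})[\p]=0.\tag{L}
\end{equation}

\begin{theoremA}
Let $A_f=E$ be an elliptic curve of rank $\varrho\in\{0,1\}$ over $\Q$. For all
but finitely many good ordinary primes $p$ satisfying \eqref{LT}, if
$\Sha(E/\Q)[p^\infty]$ is finite, then every $g\in\sG_p$ has $\ralg(g)=\varrho$
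and finite $\Sha_\fP(g/\Q)$. When $\varrho=0$, one can replace \eqref{LT} by
$E(\Q_p)[p]=0$.
\end{theoremA}

In the second result $A_f$ may have any dimension. We write $\ran$ for the order
of vanishing of an $L$-function at its centre.

\begin{theoremB}
Let $\ran(f)=1$, and assume that S.-W.~Zhang's height pairings are non-degenerate
in the sense recalled in Section~\ref{rank-sec}. For all but finitely many good
ordinary primes $p$ satisfying \eqref{LT}, every $g\in\sG_p$ has $\ran(g)=1$.
\end{theoremB}

These are Theorems A and B of Vigni \cite{Vig}, except that he does not assume
\eqref{LT}. \emph{We therefore fall short of his statements as printed: we do not
prove them at all the primes where \eqref{LT} fails.} Two comments describe the
size of this shortfall.

First, let $A_f=E$ and $p\geq7$. Then \eqref{LT} can fail only if $a_p(f)=\pm1$
and, in addition, $E[p]$ is split over $\Q_p$. Such primes have density zero
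\cite{Ser81}, and David and Weston conjecture that there are finitely many
\cite[Conjecture 1.1]{DW}. Their conjecture, for quadratic extensions, thus gives
the statements of \cite{Vig} for $E$ in full. No conjecture is needed if $E(\Q)$
has a point of order $2$, since $a_p(f)$ is then even. Nor is one needed if
$\varrho=0$ and $E(\Q)\neq0$, since $\#E(\F_p)\neq p$ for large $p$.

Second, the proof in \cite{Vig} does not reach the missing primes either. It fixes
an imaginary quadratic field $K$ independently of $p$, and asserts in \S5.4 that
Howard's big Heegner point specializes to \emph{unit} multiples of Heegner points
and cycles. The theorems of Castella \cite{Cas} and Ota \cite{Ota} quoted for this
assume that $p$ splits in $K$. Moreover, the multiple contains the factor
$(1-p^{k/2-1}/\alpha)^2$, where $\alpha$ is the unit root of the Hecke polynomial
at $p$ \cite[Theorem A]{Cas}. In weight $2$ this is a unit only when
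$a_p(f)\not\equiv1\pmod\p$. Both restrictions on $p$ appear in the later paper
\cite{LV}, and Remark~\ref{divisible-rem} shows that the second cannot be dropped
from that argument. We treat inert as well as split primes, and we allow
$a_p(f)\equiv1$. The primes that meet the two restrictions but violate \eqref{LT}
are covered by Appendix~\ref{appendix}.

Here is the idea of the proof. Put $k=2r+2$. The sheaf that carries $g$ consists of
polynomials of degree $2r$ on the Tate module of the universal elliptic curve. The
Heegner cycle is the Heegner divisor with coefficient $Q^r$, where $Q$ is the norm
form. If $p$ is inert in $K$, then $Q^r\equiv1\pmod p$ on all primitive vectors,
because $p-1$ divides $r$. So the Heegner cycle reduces to the Heegner point. To
see that this reduction is non-zero even when $a_p(f)\equiv\pm1$, we work modulo
$p(k-2)$. Split primes require one further polynomial identity. Separately, the
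Selmer group of $g$ reduces into the $p$-Selmer group of $E$, which bounds its rank
by $\varrho$. This alone settles the rank $0$ case.

We use no big Galois representation, no theorem on $\Lambda$-adic images, no big
Heegner points or specialization theorems, and no Euler system in higher weight.
In common with \cite{Vig}, we rely on the weight $2$ theorems relating ranks to
$L$-functions and, for Theorem B, on Zhang's formula.

The plan of propagating the indivisibility of one Heegner point through a
congruence is Vigni's. His recent paper \cite{Vig26} applies big Heegner points
starting from higher weight, with finitely many exceptional specializations
allowed. Lemma~\ref{weight-lemma} is a form of the weight-lowering argument of Hida
\cite{Hida} and Ash--Stevens \cite{AS}. Closest to our use of it are the
interpolations of Heegner classes through coefficient sheaves by Ota \cite{Ota},
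Disegni \cite{Dis} and Jetchev--Loeffler--Zerbes \cite{JLZ}; the last two allow
inert primes. The factor $a_p^2-1$ arises as in Ribet's level raising
\cite{Rib84}. Comparing Selmer groups through the residual representation is the
method of \cite{GV} and \cite{EPW}, and the counting of isotropic lines is borrowed
from \cite{KMR}.

\subsection{Notation and conventions}
We view $\bar\Q$ inside $\C$ and, through $\fP$, inside $\bar\Q_p$. The finite sets
of primes that we discard depend only on $f$. From the outset,
$p\nmid6N\cdot\#\GL_2(\Z/N\Z)$ and $p$ is prime to the discriminant of the order
$\cO_f$ generated by the coefficients of $f$. Given $g\in\sG_p$ of weight $2r+2$,
we put
\[ a:=a_p(g),\qquad m:=1+\ord_p(r). \]
Then $a$ is a unit by \eqref{cong-eq}, and since $p-1$ divides $r$ we have
\begin{equation}\label{power-eq}
(\Z_p^\times)^r=1+p^m\Z_p,\qquad r\geq2m.
\end{equation}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the
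coefficients of $f$ and $g$, with uniformizer $\pi$ and residue field $\F$.
Finally, $\Omega$ is the union of all solvable extensions of $\Q$, and $\cyc$ is
the $p$-adic cyclotomic character.

\section{Galois representations and Abel--Jacobi maps}

This section collects standard material.

\subsection{Divisors with coefficients}
Let $\cY$ be the moduli stack over $\Q$ of elliptic curves with a cyclic subgroup
of order $N$. It is the quotient of the affine curve $Y(N)$ by a group of order
prime to $p$. Cohomology classes and divisors on $\cY$ are simply the invariant
ones on $Y(N)$. For a lisse sheaf $\cF$ of $\cO$-modules set
\[ H(\cF):=H^1_{\text{\'et}}\bigl(\cY_{\bar\Q},\cF(1)\bigr). \]
The functor $H$ is right exact, as $H^2$ of an affine curve vanishes.

A \emph{divisor with coefficients in $\cF$} is a function $x\mapsto D(x)\in\cF_x$
on $\cY(\bar\Q)$ that is compatible with isomorphisms and supported on a finite set
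$\Sigma$ of isomorphism classes. If $D$ is fixed by $G_L$ for a field
$L\subset\bar\Q$, its coboundary in the Gysin sequence
\[ 0\longrightarrow H(\cF)\longrightarrow
H^1_{\text{\'et}}\bigl((\cY\smallsetminus\Sigma)_{\bar\Q},\cF(1)\bigr)
\longrightarrow\mathrm{Div}_\Sigma(\cF)\longrightarrow0 \]
is a class $\AJ(D)\in H^1(L,H(\cF))$. This construction is functorial in $\cF$ and
commutes with pull-back and trace along finite \'etale maps.

The stalks of our sheaves consist of functions on the $p$-adic Tate module
$\Ta(x)$, so an isogeny $\phi:x'\to x$ gives a map $\phi^*:\cF_x\to\cF_{x'}$. The
correspondence of $\ell$-isogenies respecting the level structure defines the Hecke
operator $\sT_\ell=\pr_{1*}\phi^*\pr_2^*$. It acts on $H(\cF)$ and on divisors, and
it commutes with $\AJ$. If $\mathrm{Aut}(x)=\{\pm1\}$, we write $[x,F]$ for the
divisor supported at $x$ with value $F$. When the points $p$-isogenous to $x$ also
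have automorphism group $\{\pm1\}$,
\begin{equation}\label{hecke-eq}
\sT_p[x,F]=\sum_{\phi:x'\to x}[x',\phi^*F],
\end{equation}
with one term for each sublattice $\Ta(x')$ of index $p$ in $\Ta(x)$.

\subsection{The representations attached to $f$ and $g$}
Let $\cP$ be the sheaf of homogeneous polynomials of degree $2r$ on $\Ta(x)$ with
coefficients in $\cO(r)$. Over $\bar\Q$ we trivialize the twist using the roots of
unity $e^{2\pi i/p^n}$. Modulo $p^m$ this trivialization is Galois-equivariant, by
\eqref{power-eq}. By Deligne \cite{Del}, the $g$-isotypic quotient $V_g$ of
$H(\cP)[1/p]$ is the self-dual twist of the two-dimensional representation attached
to $g$. Let $T_g$ be the image of $H(\cP)$ in $V_g$. We obtain a $G_\Q$-equivariant
surjection
\[ \varphi:H(\cP)\longrightarrow T_g,\qquad
\varphi\circ\sT_\ell=a_\ell(g)\,\varphi\quad\text{for all $\ell$.} \]
We also set $T_f:=\Ta_\p(A_f)\otimes_{\cO_{f,\p}}\cO$.

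Let $T$ be $T_g$, or $T_f$ with $r=0$. Ordinarity gives an exact sequence of
$G_{\Q_p}$-modules \cite[Theorem 2.1.4]{Wil88}
\begin{equation}\label{ord-eq}
0\longrightarrow T^+=\cO(\chi^{-1}\cyc)\longrightarrow T\longrightarrow
T^-=\cO(\chi)\longrightarrow0,\qquad\chi=\mathrm{ur}(\alpha)\,\cyc^{-r}\neq1.
\end{equation}
Here $\mathrm{ur}(\alpha)$ is unramified and sends Frobenius to the unit root
$\alpha$ of the Hecke polynomial at $p$. For $g$ we have $\alpha\equiv a\pmod{p^m}$.
The Bloch--Kato group $H^1_f(\Q_p,T[1/p])$ is the line $H^1(\Q_p,T^+)[1/p]$. Locally
and globally, $H^1_f$ of a lattice means the preimage of the rational $H^1_f$.

\subsection{Algebraic ranks and Shafarevich--Tate groups}\label{sha-def-subsec}
The Abel--Jacobi images of the null-homologous cycles of codimension $r+1$ on the
Kuga--Sato variety over $\Q$ span a subspace $\Lambda_g$ of $H^1_f(\Q,V_g)$. By
definition, $\ralg(g)=\dim\Lambda_g$, and $\Sha_\fP(g/\Q)$ is the quotient of the
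Selmer group $H^1_f(\Q,V_g/T_g)$ by the image of $\Lambda_g$ (see \cite{Nek92} and
\cite[\S\S5.2, 5.5]{Vig}). This Selmer group is cofinitely generated, of corank
$\dim H^1_f(\Q,V_g)$. Hence
\begin{equation}\label{sha-eq}
\Sha_\fP(g/\Q)\text{ is finite}\iff\Lambda_g=H^1_f(\Q,V_g).
\end{equation}
Neither this condition nor $\ralg(g)$ changes when $\cO$ is enlarged.

\section{The weight two newform and the choice of $p$}

\subsection{The residual representation}\label{residual-subsec}
As $N$ is square-free, $f$ has no complex multiplication. By Ribet \cite{Rib85},
after discarding finitely many $p$ we may assume that the image of $G_\Q$ on
$A_f[\p]$ contains $\SL_2(\F_p)$. Then $\bar T:=T_f/\pi T_f$ is absolutely
irreducible. Comparing traces by \eqref{cong-eq} and \eqref{power-eq}, we get
$T_g/\pi T_g\simeq\bar T$.

The subspace $H^0(\Omega,\bar T)$ is $G_\Q$-stable, and it is not all of $\bar T$
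because $\SL_2(\F_p)$ is not solvable. So it is zero. It follows that
$H^1(\Omega,T_g)$ is torsion-free and that no finite $G_\Q$-subquotient of $T_g$
has non-zero $G_\Omega$-invariants.

\subsection{Heegner points}\label{heegner-subsec}
Suppose that $\ran(f)=1$. By \cite{BFH}, there is an imaginary quadratic field $K$,
with character $\eta_K$, in which the primes dividing $2N$ split and for which
$L(f\otimes\eta_K,1)\neq0$. Fix it, and let $D_K$ and $h_K$ be its discriminant and
class number. Note that $\cO_K^\times=\{\pm1\}$. Choose an ideal $\mathfrak n$ with
$\cO_K/\mathfrak n\simeq\Z/N\Z$ and put
\[ x_\fa:=(\C/\fa,\mathfrak n^{-1}\fa/\fa),\qquad\Delta:=\sum_\fa[x_\fa,1]. \]
Here and below, $\fa$ runs over the ideal classes of $K$. The image
$P_K\in A_f(K)$ of $\Delta-h_K\cdot\infty$ has infinite order by the Gross--Zagier
formula \cite{GZ}. We discard finitely many more primes so that:
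\begin{itemize}
\item[(a)] $p\nmid h_KD_K$;
\item[(b)] no other system of eigenvalues of the $\sT_\ell$, $\ell\nmid Np$, on
$M_2(\Gamma_0(N))$ is congruent modulo $\fP$ to that of $f$;
\item[(c)] $P_K\notin\p A_f(K)$.
\end{itemize}
For (b), there are finitely many other systems, and each differs from that of $f$
at some $\ell\nmid N$. For (c), since $A_f(K)$ is finitely generated, some
$\cO_f$-linear map $A_f(K)\to\cO_f$ is non-zero at $P_K$; exclude the primes
dividing this value.

The module $H(\cO)$ contains $\Ta_p(J_0(N))\otimes\cO$ with Eisenstein quotient. By
(b), its localization at the maximal ideal of the Hecke algebra determined by $f$
is a direct summand of rank $2$, which maps isomorphically onto $T_f$. Let
$\pr_f:H(\cO)\to T_f$ be the projection and put $\kappa:=\pr_f\AJ(\Delta)$.

\begin{lemma}\label{kappa-lemma}
The image of $\kappa$ in $H^1(\Omega,\bar T)$ is non-zero.
\end{lemma}

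\begin{proof}
By (b), there is $\ell\nmid Np$ such that $b:=a_\ell(f)-\ell-1$ is a unit. The
divisor $(\sT_\ell-\ell-1)\Delta$ has degree $0$ and maps to $bP_K$. In degree $0$,
$\AJ$ is the Kummer map up to sign, so $\pm\kappa$ is the Kummer class of $P_K$.
Its image in $H^1(K,\bar T)$ is non-zero by (c). Restriction to $\Omega$ is
injective because $H^0(\Omega,\bar T)=0$.
\end{proof}

\subsection{The local picture at $p$}
The next proposition is the only place where \eqref{LT} enters. It does not involve
$K$. Most of its proof deals with the case $a_p(f)\equiv1$.

\begin{proposition}\label{local-prop}
Assume that $H^0(\Q_p,\bar T)=0$. Then:
\begin{enumerate}
\item $H^1_f(\Q_p,T_g)$ and $H^1_f(\Q_p,T_f)$ have the same image in
$H^1(\Q_p,\bar T)$;
\item $a\not\equiv1\pmod{p^m}$.
\end{enumerate}
If \eqref{LT} holds, then $a^2\not\equiv1\pmod{p^m}$.
\end{proposition}

\begin{proof}
All cohomology is over $\Q_p$, and $T$ is $T_f$ or $T_g$. Local duality and the
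Euler characteristic formula show that $H^2(\bar T)=0$, that $H^1(\bar T)$ is a
plane, and that $H^1(T)$ is free of rank $2$ with reduction $H^1(\bar T)$. The Tate
pairing on this plane is symmetric and non-degenerate, so there are at most two
isotropic lines. One is the image $\cL^+$ of $H^1(\bar T^+)$. It does not depend on
$T$, since $\bar T^+$ is the only line on which inertia acts through $\cyc$. The
image $\cL$ of $H^1_f(T)$ is also an isotropic line, because $H^1_f(T)$ is the
saturation of $H^1(T^+)$. For (1) it therefore suffices to show that $\cL=\cL^+$
exactly when $\chi\not\equiv1\pmod\pi$.

If $\chi\not\equiv1\pmod\pi$, then $H^1(T^-)$ is torsion-free. Hence
$H^1_f(T)=H^1(T^+)$ and $\cL=\cL^+$. Part (2) is clear in this case.

Now let $\chi\equiv1\pmod\pi$, and let $t$ generate the ideal generated by the
values of $\chi-1$. The cocycle $\xi:=(\chi-1)/t$ generates
$H^1(T^-)_{\mathrm{tors}}\simeq\cO/t$. Modulo $t$ it is a homomorphism, and this
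homomorphism is non-zero modulo $\pi$. So its annihilator $\xi^\perp$ in
\[ H^1\bigl((\cO/t)(1)\bigr)=\Q_p^\times\otimes\cO/t\simeq(\cO/t)^2 \]
is free of rank $1$. For $j=1,2$, the reduction of any class in
$H^1(\cO(\chi^{-j}\cyc))$ lies in $\xi^\perp$. Indeed, the cup product of such a
class with the torsion class $(\chi^j-1)/t$ vanishes in $H^2(\cO(1))=\cO$, and
$(\chi^j-1)/t\equiv j\xi\pmod t$.

Taking $j=2$, we see that the extension class $e$ of $T/tT$ lies in $\xi^\perp$. It
is non-zero modulo $\pi$ since $H^0(\bar T)=0$, so it generates $\xi^\perp$. Taking
$j=1$, we see that $H^1(T^+)$ reduces into the span of $e$, which dies in
$H^1(T/tT)$. Thus $H^1(T^+)\subset tH^1_f(T)$. By comparing lengths, the injection
$H^1_f(T)/H^1(T^+)\hookrightarrow H^1(T^-)_{\mathrm{tors}}$ is onto. As $\xi$ is
non-zero in $H^1(\bar T^-)$, we get $\cL\neq\cL^+$. This proves (1).

Suppose that $T=T_g$ and $a\equiv1\pmod{p^m}$. By \eqref{power-eq} and
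\eqref{ord-eq} we may take $t=p^m$, and $\xi$ is ramified modulo $\pi$. But
$A_f[\p]$ is finite flat over $\Z_p$, so $e$ reduces to a generator of
$\Z_p^\times\otimes\F$ \cite[\S2.8]{Ser87}. The homomorphisms orthogonal to this
line are unramified, which is a contradiction. This proves (2).

Under \eqref{LT}, the same argument applies to the unramified quadratic twist of
$T_g$ and gives $a\not\equiv-1\pmod{p^m}$. One of $a\pm1$ is a unit, so the last
assertion follows.
\end{proof}

\section{Non-triviality of Heegner cycles}\label{cycles-sec}

In this section $\ran(f)=1$, and $K$ and $p$ are as in \S\ref{heegner-subsec}.

\subsection{Lowering the weight}
Let $\cP_j\subset\cP$ be the subsheaf of polynomials all of whose \emph{values} are
divisible by $p^j$. Let $\cP'\subset\cP$ be the subsheaf of polynomials whose
values modulo $p^m$ factor through $x[p]=\Ta(x)/p$. Let $\cS$ be the sheaf of
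$\F_p^\times$-invariant functions $x[p]\to\cO/p^m$ that vanish at $0$. These are
the functions on the $p+1$ lines $C\subset x[p]$, so that
\[ H(\cS)=H^1_{\text{\'et}}\bigl(Y_0(Np)_{\bar\Q},(\cO/p^m)(1)\bigr). \]
Evaluation gives an exact sequence, compatible with isogenies,
\begin{equation}\label{ev-eq}
0\longrightarrow\cP_m\longrightarrow\cP'\longrightarrow\cS\longrightarrow0.
\end{equation}
To check surjectivity we use \eqref{power-eq}. The $r$-th power of a quadratic form
that is anisotropic modulo $p$ takes the value $1$ on every line. The $2r$-th power
of a primitive linear form takes the value $1$ on every line but one, where it
vanishes. These functions generate the stalk of $\cS$.

\begin{lemma}\label{weight-lemma}
One has $\varphi(H(\cP_j))\subset p^jT_g$ for all $j$, and $\varphi(H(\cP'))=T_g$.
Consequently, $\varphi$ induces a $G_\Q$-equivariant surjection
\[ \psi:H(\cS)\longrightarrow T_g/p^mT_g,\qquad
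\psi\circ\sT_\ell=a_\ell(g)\,\psi\quad\text{for all $\ell$.} \]
\end{lemma}

\begin{proof}
The operator $\sT_p^{2j}$ is $\pr_{1*}\phi^*\pr_2^*$ for the correspondence of
chains of $2j$ isogenies of degree $p$, where $\phi$ is the composite. In suitable
coordinates, $\phi(X,Y)=(p^sX,p^{s'}Y)$ with $s'\geq j$. Hence, as polynomials,
\[ \phi^*F\equiv F(p^s,0)\,X^{2r}\pmod{p^j\cP}. \]
So $\phi^*\cP_j\subset p^j\cP$ and, for $j=m$, also $\phi^*\cP\subset\cP'$. This
gives $a^{2j}\varphi(H(\cP_j))\subset p^jT_g$ and
$a^{2m}T_g\subset\varphi(H(\cP'))$. As $a$ is a unit, the first two claims follow.
For the last, apply the right exact functor $H$ to \eqref{ev-eq}.
\end{proof}

Let $\iota$ and $\tr$ be pull-back and trace along $Y_0(Np)\to\cY$; thus $\iota$ is
induced by the inclusion of the constants in $\cS$. Let $w$ be the involution
$(x,C)\mapsto(x/C,x[p]/C)$. The isogeny with kernel $C'$ kills $C$ if $C=C'$, and
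maps $C$ onto $x[p]/C'$ otherwise. So $\sT_p$ acts on functions of pairs by
$(\sT_ps)(x,C)=\sum_{C'\neq C}s(w(x,C'))$. Adding the term $C'=C$ gives an identity
of correspondences
\begin{equation}\label{U-eq}
\sT_p+w=\iota\circ\tr\circ\,w.
\end{equation}

\subsection{Divisors congruent to the Heegner divisor}
By the theory of complex multiplication, a curve with CM by an order of $K$ is
defined over $\Omega$ together with all its torsion points. Hence any divisor $D$
with coefficients in $\cP$ that is supported on such curves has a class
\[ c(D):=\varphi(\AJ(D))\in M:=H^1(\Omega,T_g). \]
We have $c(\sT_pD)=a\,c(D)$. By Lemma~\ref{weight-lemma},
\begin{equation}\label{value-eq}
c(D)\in p^jM\quad\text{if all the values of the coefficients of $D$ lie in
$p^j\cO$.}
\end{equation}

\begin{proposition}\label{key-prop}
Assume that $a^2\not\equiv1\pmod{p^m}$. Let $D=\sum_\fa[x_\fa,F_\fa]$, where each
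$F_\fa$ is congruent to $1$ modulo $p^m$ at all primitive vectors. Then
$c(D)\notin p^mM$.
\end{proposition}

\begin{proof}
Put $\theta:=\psi\circ\iota:H(\cO)\to T_g/p^mT_g$. The divisor $D$ has coefficients
in $\cP'$ and evaluates to $\iota\Delta$. So $c(D)$ reduces to $\theta(\AJ(\Delta))$
in $H^1(\Omega,T_g/p^mT_g)$, and we must show that this class is non-zero.

Let $\psi'$ be the surjection from $H(\cS)$ to the cokernel of $\theta$ induced by
$\psi$. By \eqref{U-eq}, $\psi'w=-a\psi'$. Since $w^2=1$, the cokernel is killed by
$a^2-1$. But $a^2-1$ does not kill $T_g/p^mT_g$, so $\theta\neq0$.

For $\ell\nmid Np$ we have $\theta\circ\sT_\ell=a_\ell(g)\theta$. By
\eqref{cong-eq}, $\theta$ therefore factors through $\pr_f$. As $\bar T$ is
irreducible, the kernel of the resulting map on $T_f$ is $\pi^jT_f$ for some
$j\geq1$. The injection $T_f/\pi^jT_f\hookrightarrow T_g/p^mT_g$ remains injective
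on $H^1(\Omega,-)$, because its cokernel has no $G_\Omega$-invariants
(\S\ref{residual-subsec}). Lemma~\ref{kappa-lemma} concludes the proof.
\end{proof}

\subsection{The Heegner cycle}
On $\Ta(x_\fa)=\fa\otimes\Z_p$ consider the quadratic form
$Q_\fa(z):=z\bar z/\mathrm N\fa$. In terms of the Weil pairing it is
$\pm\frac12\langle z,\sqrt{D_K}\,z\rangle$. The divisor
\[ Z:=\sum_\fa[x_\fa,Q_\fa^r] \]
is therefore fixed by $G_K$, and we set $y_g:=\varphi(\AJ(Z))\in H^1(K,T_g)$.

Up to a non-zero scalar, $y_g$ is the Abel--Jacobi image of Nekov\'a\v r's Heegner
cycle over $K$. Indeed, that cycle is built, in the fibres over the $x_\fa$, from
the $r$-th power of the graph of $\sqrt{D_K}$. Its class in $\cP_{x_\fa}[1/p]$ is a
fixed non-zero multiple of $Q_\fa^r$. The Abel--Jacobi image of a cycle supported
in fibres is the Gysin coboundary of its class (see \cite[Part II]{Nek95} and
\cite[\S\S3.4--3.5]{JLZ}).

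\begin{theorem}\label{nontorsion-thm}
If \eqref{LT} holds, then $y_g$ is not torsion.
\end{theorem}

\begin{proof}
The class $y_g$ restricts to $c(Z)$ and $M$ is torsion-free, so it suffices to show
that $c(Z)\neq0$. By Proposition~\ref{local-prop}, $a^2\not\equiv1\pmod{p^m}$.

If $p$ is inert in $K$, then $Q_\fa$ takes unit values at primitive vectors. By
\eqref{power-eq}, Proposition~\ref{key-prop} applies to $Z$, and we are done.

Now let $p=\fq\bar\fq$ be split, with $\fq$ below $\fP$, so that $K\subset\Q_p$.
Since $p\nmid h_K$ and $r$ is even, the map $(\gamma)\mapsto\gamma^r$ extends
uniquely to a character $\lambda$ of the group of fractional ideals with
$\lambda(\fa)\in p^{\,r\ord_\fq\fa}(1+p^m\Z_p)$. The polynomials
\[ X_\fa:=z^r/\lambda(\fa),\qquad Y_\fa:=\bar z^{\,r}/\lambda(\bar\fa) \]
on $\fa\otimes\Z_p$ are compatible with homotheties, and $X_\fa Y_\fa=Q_\fa^r$. By
\eqref{power-eq}, the value of $X_\fa$ is $0$ modulo $p^{2m}$ on
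$\fq\fa\otimes\Z_p$ and is $1$ modulo $p^m$ elsewhere. The same holds for $Y_\fa$
and $\bar\fq\fa$. Put
\[ W:=\sum_\fa\bigl[x_\fa,(X_\fa-Y_\fa)^2\bigr],\qquad
u:=\lambda(\bar\fq)^2\in1+p^m\Z_p. \]
The coefficients $X_\fa^2-X_\fa Y_\fa+Y_\fa^2$ of $W+Z$ are congruent to $1$ modulo
$p^m$ at primitive vectors. By Proposition~\ref{key-prop},
\begin{equation}\label{WZ-eq}
c(W)+c(Z)\notin p^mM.
\end{equation}

Next we compute the values of $\sT_pW$ modulo $p^{2m}$, using \eqref{hecke-eq}. On
the sublattice $\fq\fa$ we have
$(X_\fa-Y_\fa)^2\equiv Y_\fa^2=uY_{\fq\fa}^2$. On $\bar\fq\fa$ we have
$(X_\fa-Y_\fa)^2\equiv X_\fa^2=uX_{\bar\fq\fa}^2$. A vector of any other sublattice
of index $p$ lies in both of these or in neither. There $X_\fa-Y_\fa$ is divisible
by $p^m$, and its square by $p^{2m}$. Summing over $\fa$, we find
\[ \sT_pW\equiv u\sum_\fa[x_\fa,X_\fa^2+Y_\fa^2]=u(W+2Z). \]
By \eqref{value-eq}, this gives
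\begin{equation}\label{second-eq}
(a-u)\,c(W)\equiv2u\,c(Z)\pmod{p^{2m}M}.
\end{equation}
Suppose that $c(Z)=0$. Since $a-u\notin p^m\cO$ and $M$ is torsion-free,
\eqref{second-eq} forces $c(W)\in p^mM$. This contradicts \eqref{WZ-eq}.
\end{proof}

\begin{remark}\label{divisible-rem}
Congruence \eqref{second-eq} does not depend on \eqref{LT}. If $p$ splits and
$a_p(f)\equiv1\pmod\p$, it shows that $y_g$ \emph{vanishes} in $H^1(K,\bar T)$. So
at these primes one cannot prove Theorem~\ref{nontorsion-thm} by reduction modulo
$\pi$, as is attempted in \cite[\S5.4]{Vig}.
\end{remark}

\subsection{Root numbers}
As $N$ is square-free, the root number of $g$ is
\[ \varepsilon(g)=(-1)^{r+1}\prod_{\ell\mid N}\bigl(-a_\ell(g)/\ell^r\bigr), \]
and each factor in the product is $\pm1$. The same formula holds for $f$, with
$r=0$. Since $p-1$ divides $r$, congruence \eqref{cong-eq} gives
\begin{equation}\label{sign-eq}
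\varepsilon(g)=\varepsilon(f)=-1.
\end{equation}

\section{Shafarevich--Tate groups in Hida families}

In this section $A_f=E$ is an elliptic curve, and $p$ is as in
\S\ref{residual-subsec}.

\subsection{Comparison of Selmer groups}

\begin{proposition}\label{selmer-prop}
If $E(\Q_\ell)[p]=0$ for all primes $\ell\mid Np$, then
\[ \dim H^1_f(\Q,V_g)\leq\dim_{\F_p}\Sel_p(E/\Q). \]
\end{proposition}

\begin{proof}
The submodule $S:=H^1_f(\Q,T_g)$ is saturated in $H^1(\Q,T_g)$, so $S/\pi S$ embeds
in $H^1(\Q,\bar T)$. It suffices to check that its image satisfies the local
conditions defining $\Sel_p(E/\Q)\otimes\F$. There is none at infinity, as $p$ is
odd.

At $\ell\nmid Np$, the module $T_g$ is unramified, so its first inertia cohomology
group is torsion-free. The classes in $S$ are then unramified, which is the Kummer
condition. At $\ell\mid N$, duality and the Euler characteristic formula give
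$H^1(\Q_\ell,E[p])=0$. At $p$, the Kummer condition is the image of
$H^1_f(\Q_p,T_f)$ \cite[Example 3.11]{BK}, and Proposition~\ref{local-prop}(1)
applies.
\end{proof}

\subsection{Proof of Theorem A}
We use the following converse theorem, due to Skinner--Urban in corank $0$
\cite[Theorem 2(b)]{SU} and to W.~Zhang in corank $1$ \cite[Theorem 1.4]{WZ}. Let
$E$ be semistable, and let $p\geq11$ be a good ordinary prime not dividing
$\prod_{\ell\mid N}(\ell^2-1)$. If $\Sel_{p^\infty}(E/\Q)$ has corank $0$ or $1$,
then $\ran(f)$ equals this corank.

If $\Sha(E/\Q)[p^\infty]$ is infinite for every such $p$, there is nothing to
prove. Otherwise $\ran(f)=\varrho$, and the whole of $\Sha(E/\Q)$ is finite by
Gross--Zagier and Kolyvagin \cite{GZ}, \cite{Kol}. Discard the primes dividing
\[ \#\Sha(E/\Q)\cdot\prod_{\ell\mid N}\#E(\Q_\ell)_{\mathrm{tors}}. \]
For the remaining $p$, the group $\Sel_p(E/\Q)$ has dimension $\varrho$. When
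$E(\Q_p)[p]=0$, Proposition~\ref{selmer-prop} yields
\[ \dim\Lambda_g\leq\dim H^1_f(\Q,V_g)\leq\varrho. \]
By \eqref{sha-eq}, this settles the case $\varrho=0$.

For $\varrho=1$ it remains to show that $\Lambda_g\neq0$. Take $K$ and $p$ as in
\S\ref{heegner-subsec}. Complex conjugation multiplies the image of $y_g$ in
$H^1(K,V_g)$ by $-\varepsilon(g)$ \cite[Proposition 6.2]{Nek92}, hence fixes it by
\eqref{sign-eq}. The corestriction of $y_g$ to $\Q$ belongs to $\Lambda_g$, since it
comes from the push-forward of a cycle over $K$. It restricts to $2y_g$, which is
non-zero in $H^1(K,V_g)$ by Theorem~\ref{nontorsion-thm}. \qed

\section{Analytic rank one in Hida families}\label{rank-sec}

Let $\ran(f)=1$, and take $K$ and $p$ as in \S\ref{heegner-subsec}. The step from
Theorem~\ref{nontorsion-thm} to Theorem B is the same as in
\cite[Section 6]{Vig}. Put $L(g/K,s):=L(g,s)L(g\otimes\eta_K,s)$, and let $s_g'$ be
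S.-W.~Zhang's $g$-isotypic Heegner cycle. By \cite[Corollary 0.3.2]{SZ},
$L'(g/K,k/2)$ is a non-zero multiple of the height $\langle s_g',s_g'\rangle$. The
non-degeneracy hypothesis is understood as in \cite[\S6.2]{Vig}: this height
vanishes only if $s_g'=0$.

\begin{proof}[Proof of Theorem B]
If $s_g'$ were zero, then $y_g$ would be torsion, as one sees by comparing the
definitions of the two cycles \cite[Proposition 4.10(2)]{LV}. So
Theorem~\ref{nontorsion-thm} gives $L'(g/K,k/2)\neq0$. On the other hand,
$L(g,k/2)=0$ by \eqref{sign-eq}. Thus
$L'(g,k/2)\,L(g\otimes\eta_K,k/2)\neq0$, and $\ran(g)=1$.
\end{proof}

\appendix

\section{Split primes at which (L) fails}\label{appendix}

The argument of \cite{Vig} applies when $p$ splits in $K$ and
$a_p(f)\not\equiv1\pmod\p$. Such a prime can violate \eqref{LT} if
$a_p(f)\equiv-1$. We cover it here, at the cost of one multiplicity one theorem.
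Nothing above depends on this appendix. We keep the setting of
Section~\ref{cycles-sec}.

\begin{proposition}
If $p$ splits in $K$ and $a_p(f)\not\equiv1\pmod\p$, then $y_g$ is non-zero modulo
$\pi$. Hence the conclusions of Theorem B and of the rank $1$ part of Theorem A
hold for all but finitely many such $p$, without \eqref{LT}.
\end{proposition}

\begin{proof}
Work modulo $\pi$ and put
\[ \psi_f:=\pr_f\circ\tr\circ\,(aw-1):H(\cS)\longrightarrow\bar T. \]
We have $\tr\circ\,\iota=p+1\equiv1$ and $\tr\circ\,w\circ\iota=\sT_p$. With
\eqref{U-eq}, these give $\psi_f\circ\sT_p=a\psi_f$. Also,
$\psi_f\circ\sT_\ell=a_\ell(f)\psi_f$ for $\ell\neq p$.

Let $\mathfrak m$ be the maximal ideal of the Hecke algebra of level $Np$ defined
by these eigenvalues. It is ordinary, and its residual representation is
irreducible and, by \eqref{ord-eq}, $p$-distinguished. Under these conditions
$J_0(Np)[\mathfrak m]$ is two-dimensional \cite[Theorem 2.1(ii)]{Wil95}. By
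duality, so is the largest quotient of $H(\cS)\otimes\F$ on which the Hecke
operators have these eigenvalues. By Lemma~\ref{weight-lemma}, $\psi$ identifies
this quotient with $\bar T$. Therefore $\psi_f$ factors through $\psi$, and it
suffices to show that $\psi_f$ does not kill the class of the evaluation of $Z$.

This evaluation is $\iota\Delta-\Delta'$, where $\Delta'$ is the sum of the points
$(x_\fa,x_\fa[\fq])$ and $(x_\fa,x_\fa[\bar\fq])$. Since $w\Delta'=\Delta'$ and
$\tr\Delta'=2\Delta$, we find
\[ \psi_f\bigl(\AJ(\iota\Delta-\Delta')\bigr)
=\bigl(a^2-1-2(a-1)\bigr)\kappa=(a-1)^2\kappa. \]
This is non-zero by Lemma~\ref{kappa-lemma}. So $y_g$ is non-zero modulo $\pi$, and
it is not torsion because $H^0(K,\bar T)=0$. Finally, $a_p(f)\not\equiv1$ implies
$H^0(\Q_p,\bar T)=0$, so the proofs of Theorems A and B apply unchanged.
\end{proof}

\end{document}
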